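\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\wt}{\mathsf w}
\newcommand{\br}{\mathbf r}
\newcommand{\post}{\Pi(\cdot|Z^{(N)})}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\hn}[1]{\|#1\|_{(h)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textbf{\roman*)}}

\begin{document}

\title[Posterior computation under minimal regularity]{On polynomial-time computation of posterior measures in the Schr\"odinger model under minimal regularity}
\author{Claude}
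\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayesian recovery of the potential in a steady-state Schr\"odinger equation from $N$ noisy point values is studied, for a $D$-dimensional Gaussian prior of regularity $\alpha$ on a domain in $\R^d$. Nickl and Wang proved that the posterior mean is computable in polynomial time if $d\le3$ and $\alpha>6$, under an upper bound on $D$, a bias condition and a lower bound on the precision $\eps$. We prove this for all $d$, all $\alpha>d/2$, all $D$ and all $\eps>0$, with no bias condition.

Once $D$ exceeds a constant, $O(\log N)$ Gauss--Newton steps followed by $O(1+N^{-c}\eps^{-2})$ likelihood evaluations suffice. If $D$ is at least a power of $N$, a bounded number of Metropolis--Hastings steps then yields a posterior draw with any prescribed polynomial accuracy. The proofs show that the posterior is close in $\chi^2$-divergence to an explicit non-linear image of a Gaussian mixture. The non-linear map can be omitted if $\alpha>2$, but in general not if $\alpha<2$.
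\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Bayesian inference in an inverse problem is based on a posterior density
\[\pi(\theta|Z^{(N)})\propto e^{\ell_N(\theta)}\pi(\theta),\qquad\theta\in\R^D,\]
where $\ell_N$ is the log-likelihood of $N$ observations $Z^{(N)}$ and $\pi$ is a prior density. For a non-linear forward map the posterior need not be log-concave, and generic bounds on the cost of integrating against it are exponential in $N$ or $D$. Nickl and Wang \cite{NW} obtained polynomial bounds for the Schr\"odinger equation, provided the unknown is very smooth and $D$ is tuned to $N$. The purpose of this article is to remove these restrictions and to reduce the cost of each further posterior draw to a bounded number of likelihood evaluations.

\subsection{Basic setting and contributions}

Let $\cO\subset\R^d$ be a bounded smooth domain, and let $\G(\theta)$ be the solution $u$ of
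\begin{equation}\label{pde}
\tfrac12\Delta u-\Phi(\theta)u=0\ \text{ on }\cO,\qquad u=g\ \text{ on }\partial\cO .
\end{equation}
Here $\Phi$ is a positive link function, and the function $\theta$ is identified with its coefficients in the Dirichlet eigenbasis. The data $Z^{(N)}=(Y_i,X_i)_{i\le N}$, of law $P^N_{\theta_0}$, are
\begin{equation}\label{data}
Y_i=\G(\theta_0)(X_i)+\xi_i,\qquad X_i\sim\mathrm{Uniform}(\cO),\quad\xi_i\sim N(0,1),
\end{equation}
with all $X_i,\xi_i$ independent. The prior on the first $D$ coefficients has density proportional to $\exp(-\tau\|\theta\|_\alpha^2/2)$, where $\|\cdot\|_\alpha$ is a Sobolev norm of order $\alpha$. In this introduction $\tau=N^{d/(2\alpha+d)}$, as in \cite{NW}. Full definitions are in Section \ref{sec:main}.

Theorem 1.1 of \cite{NW} states that the posterior mean can be computed within $\eps$ at cost $O(N^{b_1}D^{b_2}\eps^{-b_3})$. It assumes
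\[d\le3,\qquad\alpha>6\text{ an integer},\qquad D\lesssim N^{d/(2\alpha+d)},\qquad\eps\ge N^{-P},\]
and that the projection $\theta_{0,D}$ of $\theta_0$ onto $\R^D$ satisfies (with a smaller constant) the bias condition
\begin{equation}\label{bias}
\|\G(\theta_{0,D})-\G(\theta_0)\|_{L^2}\le\sqrt{\tau/N}.
\end{equation}

\begin{thm}\label{thm:intro}
Let $d\ge1$, let $\alpha>d/2$ be real and let $S>0$. There are constants $b,C,D_0$ and a randomised algorithm with the following property. Let $\|\theta_0\|_\alpha\le S$ and $N,D\in\mathbb N$. On an event of $P^N_{\theta_0}$-probability at least $1-Ce^{-\tau}$, for every $\eps>0$ and $0<p<1/2$, the output $\hat\theta_\eps$ satisfies
\[\big\|\hat\theta_\eps-E^\Pi[\theta|Z^{(N)}]\big\|_{\R^D}\le\eps\]
with probability at least $1-p$. Moreover:
\begin{enumerate}
\item The cost is at most $C(ND)^b(1+\eps^{-2})\log^2(1/p)$.
\item If $D\ge D_0$, or if \eqref{bias} holds, the algorithm solves $O(D\log N)$ linear elliptic problems in a preparatory phase and then evaluates the likelihood at most
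\[C\big(1+\sigma^2\eps^{-2}\big)\log(1/p)\]
times, where $\sigma^2\le C\min\big\{D^{1+4/d}/N,\ N^{-2\alpha^2/((2\alpha+d)(\alpha+2))}\big\}$.
\end{enumerate}
\end{thm}

The range $\alpha>d/2$ is exactly the one in which the prior series converges in $L^2(\cO)$ as $D\to\infty$. The theorem also improves the cost under the hypotheses of \cite{NW}. With the step size used there, the bounds of \cite[Proposition 2.4, Corollary 3.9]{NW} call for at least $D^{12/d}+D^{2+32/d}N^{-2}\eps^{-4}$ gradient evaluations, up to constants. Here at most $O(D\log N+D^{1+4/d}N^{-1}\eps^{-2})$ equations are solved, for fixed $p$. For large $D$, the number $\sigma^2\eps^{-2}$ is also the order of the number of \emph{exact independent} posterior draws whose average has mean square error $\eps^2$ (Proposition \ref{prop:sharp}).

The proof has four ingredients. First, the likelihood supplies curvature at low frequencies and the prior at high frequencies, so $D$ can be replaced by an effective dimension $K$. Second, monotonicity of $\Phi$ gives a stability estimate that needs no a priori bound on the parameter (Lemma \ref{lem:stab}). This is what removes \eqref{bias}. Third, the data determine the low frequencies of $\Phi(\theta)$, rather than those of $\theta$, so the posterior lies near a curved set. We straighten this set by an explicit map $T$ that changes only $K$ coordinates. Fourth, we add a small multiple of the prior to the Gaussian proposal and control the likelihood on all of $\R^D$. The importance weights then have bounded variance, and no lower bound on $\eps$ is needed.

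\subsection{Discussion of related literature}

\subsubsection{Polynomial-time posterior computation}
The method of \cite{NW} runs a Langevin algorithm on a log-concave surrogate of the posterior. It has been extended to other models in \cite{BN,Alt,Nbook,CN}. These works use a lower bound on the curvature of the likelihood that decays as a power of $D$, which leads to restrictions on $D$ and on the smoothness. Wang \cite{Wang} constructs polynomial-time point estimators under low smoothness and uses them as initialisers, but the resulting guarantees for the posterior still require large $\alpha$. Our initialiser is a plug-in estimator of the kind used in \cite{NW,Wang,KSV}. We are not aware of an earlier result that covers the full range in Theorem \ref{thm:intro}. The spectral gaps in \cite{HSV} do not depend on $D$, but are not quantified in $N$. Cold-start chains can be exponentially slow in related models \cite{BMNW}.

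\subsubsection{Laplace approximation and transport maps}
Gaussian approximations of posteriors in inverse problems are studied in \cite{SSW,HK}, and with effective dimensions in \cite{Spo,KS}. These bounds require control of the mode, of higher derivatives and of the tails, which has to be established in each model. Applying a log-Sobolev inequality on a convex neighbourhood of the mode is an idea from this literature \cite{KGB,KS}. It was observed in \cite{SSW} that Laplace-based importance weights can have infinite variance; we use the defensive mixtures of Hesterberg \cite{Hes} to prevent this. Non-linear images of Gaussian measures serve as proposals in \cite{RTO,PM}. What is new here is the particular map $T$ and its analysis under $P^N_{\theta_0}$.

\subsubsection{Regularisation and convergence rates}
Our analysis of the Gauss--Newton method uses a discretised form of the `range invariance' property of potential identification problems \cite{KNS}. The minimax rate $N^{-\alpha/(2\alpha+4+d)}$ in the Schr\"odinger model is known to be attained by penalised least squares and by Bayes methods, in some cases up to logarithms \cite{N20,NVW,Nbook,GS}. The last reference also contains low-regularity stability estimates, with constants depending on the supremum norm of the potential.

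\subsection{Notations and conventions}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\cO)$; on $\R^D$ they are the Euclidean ones. The symbols $|\cdot|_N$ and $\langle\cdot,\cdot\rangle_N$ denote the Euclidean norm and inner product of $\R^N$, \emph{without normalisation}. They are applied to a function $\phi$ through the vector $(\phi(X_i))_{i\le N}$. Sobolev spaces are denoted by $H^s$ and $W^{2,q}$, and
\[\cW=\Big\{\phi\in\bigcap_{q<\infty}W^{2,q}(\cO):\ \phi|_{\partial\cO}=0,\ \Delta\phi\in C(\bar\cO)\Big\}\subset C^1(\bar\cO).\]
We set $\chi^2(\nu\,\|\,Q)=\int(d\nu/dQ)^2dQ-1$. Constants $c,C>0$, and those implicit in $\lesssim$ and $\simeq$, may depend on $\cO,g,\Phi,\alpha,S$ and on the parameters $\kappa,m$ below, but never on $N,D,\tau,\eps$.

Cost is counted in real arithmetic operations (including elementary functions, $\Phi$ and random draws), integrals over $\cO$ of explicit functions, and solutions of linear Dirichlet problems. As in \cite{NW}, the eigenbasis is given, and integrals and solutions are treated as exact.

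\section{Main results for the Schr\"odinger model}\label{sec:main}

\subsection{Bayesian inference with Gaussian process priors}
Let $\cO$ be connected with $\mathrm{vol}(\cO)=1$, and let $g\in C^\infty(\partial\cO)$ be strictly positive. As in \cite{NW}, $\Phi:\R\to(f_{\min},\infty)$ with $f_{\min}\ge0$ is a smooth bijection such that $\Phi'>0$ and all derivatives of positive order are bounded.

Let $(e_k,\lambda_k)$ be the orthonormal Dirichlet eigenpairs of $-\Delta/2$, so that $\lambda_k\simeq k^{2/d}$, and take $e_1>0$. We identify $\theta$ with $\sum_k\theta_ke_k$, and $\R^L$ with $E_L=\mathrm{span}(e_1,\dots,e_L)$. The orthogonal projection onto $E_L$ is $P_L$, and $P_L^\perp=I-P_L$. The space $\mathcal H^s$ with norm $\|\theta\|_s^2=\sum_k\lambda_k^s\theta_k^2$ embeds into $H^s(\cO)$ for $s\ge0$.

We assume throughout that
\begin{equation}\label{standing}
\alpha>d/2,\qquad\|\theta_0\|_\alpha\le S,\qquad N^{d/(2\alpha+4+d)}\le\tau\le N^{d/(2\alpha+d)} .
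\end{equation}
The prior is $\Pi=N\big(0,\tau^{-1}\mathrm{diag}(\lambda_1^{-\alpha},\dots,\lambda_D^{-\alpha})\big)$. The largest admissible $\tau$ gives the prior of \cite{NW}. The posterior density is proportional to $e^{-U}$, where
\[U(\theta)=-\ell_N(\theta)+\tfrac\tau2\|\theta\|_\alpha^2,\qquad\ell_N(\theta)=-\tfrac12|Y-\G(\theta)|_N^2 .\]

\subsection{Guarantees for Bayesian posterior computation}

\subsubsection{Description of the algorithm}
Define
\begin{equation}\label{scales}
h_*=(\tau/N)^{1/(2\alpha+4)},\qquad K=\min\{D,\lceil h_*^{-d}\rceil\},\qquad\sigma^2=K^{1+4/d}/N .
\end{equation}
Then $\sigma\lesssim h_*^\alpha$ by \eqref{standing}. The algorithm has two fixed parameters $\kappa$ and $m$.

\begin{cond}\label{cond:alg}
We have $0<\kappa\le(2\alpha-d)/(16\alpha+32)$. Either $m\ge1/(2\kappa)$ is an integer, or $m=0$ and $N^{-1/2}h_*^{-4-d}\le N^{-2\kappa}$.
\end{cond}

The first alternative is always available. Let $J_\theta$ be the derivative of $\G$ at $\theta$, and define the $D\times D$ matrix $\Gamma_\theta$ by
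\[\langle\Gamma_\theta v,v\rangle=\|v\|_{\Gamma_\theta}^2:=|J_\theta v|_N^2+\tau\|v\|_\alpha^2 .\]

\emph{Step 1: centring.} Start from the estimator $\theta_{init}\in E_K$ of Proposition \ref{prop:init}. Apply the Gauss--Newton map
\[\theta\mapsto\theta^+=\theta-\Gamma_\theta^{-1}\nabla U(\theta)\]
$\lceil2\log_2N\rceil$ times. Call the result $\hat\theta$, and put $J=J_{\hat\theta}$ and $\Gamma=\Gamma_{\hat\theta}$.

\emph{Step 2: change of variables.} Define $A:E_K\to E_K$ by $Av=P_K[\Phi'(\hat\theta)v]$, and let
\[R(w)=\Phi(\hat\theta+w)-\Phi(\hat\theta)-\Phi'(\hat\theta)w .\]
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $r=\sigma N^\kappa$, set for $x\in\R^D$
\begin{equation}\label{T}
T_0x=x,\qquad T_{j+1}x=x-A^{-1}P_KR(T_jx),\qquad Tx=x+\chi(\|x\|/r)(T_mx-x).
\end{equation}

\emph{Step 3: proposals and weights.} Draw $x_0,x_1,\dots$ independently from
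\[Q=(1-N^{-1})\gamma+N^{-1}\Pi,\qquad\gamma=N(0,\Gamma^{-1}).\]
If $q$ is the density of $Q$, give the point $\hat\theta+Tx$ the weight
\[\wt(x)\propto e^{-U(\hat\theta+Tx)}\det DT(x)/q(x).\]

Each Gauss--Newton step solves $D+1$ linear elliptic problems and needs $O(ND^2+D^3)$ arithmetic operations. Since $T-I$ takes values in $E_K$, $\det DT$ is a $K\times K$ determinant. Each weight therefore costs one likelihood evaluation, $O(K^2)$ integrals and $O(N+D^2+K^3)$ arithmetic operations. If a step is undefined, the algorithm returns $0$; this does not happen on the events below.

\subsubsection{Conditions involving $\theta_0$}

\begin{cond}\label{cond:D}
Either $D\ge D_0$, for a sufficiently large constant $D_0$, or \eqref{bias} holds. We put $\eta=N^{-\kappa}$ if \eqref{bias} holds, and $\eta=N^{-\kappa}+D^{-(\alpha/d-1/2)}$ otherwise.
\end{cond}

The remaining models have bounded dimension and are dealt with in Proposition \ref{prop:small}. \emph{The four results of this section assume \eqref{standing} and Conditions \ref{cond:alg} and \ref{cond:D}, and hold on an event of $P^N_{\theta_0}$-probability at least $1-Ce^{-\tau}$.} The symbol $\mathbf P$ refers to the randomness of the algorithm.

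\subsubsection{Global approximation of the posterior measure}
Let $\mathcal Q$ be the law of $\hat\theta+Tx$ for $x\sim Q$.

\begin{thm}\label{thm:chi}
The map $T$ is a diffeomorphism of $\R^D$, and
\begin{equation}\label{chi}
\chi^2\big(\post\,\|\,\mathcal Q\big)\le C\eta^2\log(2K).
\end{equation}
If \eqref{bias} holds, or if $D\ge N^{a_0}$ for some fixed $a_0>0$, then, with constants depending also on $a_0$,
\begin{equation}\label{ratio}
\Pi\Big(\frac{d\post}{d\mathcal Q}>1+N^{-c}\ \Big|\ Z^{(N)}\Big)\le e^{-N^c}.
\end{equation}
\end{thm}

The right side of \eqref{chi} is bounded, and it tends to zero as $N,D\to\infty$ at any relative speed.

\subsubsection{Computation of the posterior mean}
Let $\bar\theta_n=\hat\theta+\sum_{j=1}^n\wt(x_j)Tx_j\big/\sum_{j=1}^n\wt(x_j)$.

\begin{thm}\label{thm:mean}
For all $n\ge1$ and $\eps>0$,
\[\mathbf P\big(\|\bar\theta_n-E^\Pi[\theta|Z^{(N)}]\|>\eps\big)\le\frac Cn\Big(1+\frac{\sigma^2}{\eps^2}\Big).\]
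If $D\ge h_*^{-d}$, then also $\|E^\Pi[\theta|Z^{(N)}]-\theta_0\|\le Ch_*^\alpha$.
\end{thm}

For the largest $\tau$ in \eqref{standing}, $h_*^\alpha$ is the rate of \cite[Theorem 2.6]{NW}. For the smallest it is the minimax rate $N^{-\alpha/(2\alpha+4+d)}$.

\subsubsection{Sampling in total variation and Wasserstein distance}
The independence sampler starts at $x_0$. At step $k$ it moves from its current state $x$ to $x_k$ with probability $\min\{1,\wt(x_k)/\wt(x)\}$. Let $\vartheta_k$ be the image of its $k$-th state under $x\mapsto\hat\theta+Tx$.

\begin{thm}\label{thm:mix}
Suppose that \eqref{bias} holds or that $D\ge N^{a_0}$. Then for all $k\ge1$,
\[\|\mathcal L(\vartheta_k)-\post\|_{TV}\le N^{-ck}+e^{-N^c},\qquad W_2^4\big(\mathcal L(\vartheta_k),\post\big)\le Ck\big(N^{-ck}+e^{-N^c}\big).\]
\end{thm}

Thus accuracy $N^{-P}$ is reached after $O(1+P)$ steps. The mixing time bound in \cite[Theorem 2.7]{NW} is polynomial in $N$, $D$ and the inverse accuracy.

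\subsubsection{Sharpness}

\begin{prop}\label{prop:sharp}
Let $D\ge2\lceil h_*^{-d}\rceil$.
\begin{enumerate}
\item The trace of the posterior covariance matrix is of exact order $\sigma^2$.
\item Let $\tau=N^{d/(2\alpha+d)}$. If $\alpha>2$, then $m=0$ is admissible for small $\kappa$, and
\[\|\post-N(\hat\theta,\Gamma^{-1})\|_{TV}\le CN^{-c}.\]
If $d/2<\alpha<2$ and $\Phi''>0$, as for $\Phi(t)=\log(1+e^t)$, this distance tends to $1$ as $N\to\infty$.
\end{enumerate}
\end{prop}

\begin{rem}[Scope]
We make no claim about Langevin chains from a cold start. The term $e^{-N^c}$ limits the geometric convergence in Theorem \ref{thm:mix}, but does not appear in Theorem \ref{thm:mean}. The bound $S$ is used by the algorithm only to decide whether $D<D_0$.
\end{rem}

\section{General tools for random design regression}

\subsection{Comparison of empirical and continuous norms}
For $0<\delta\le2$ and a bounded function $\phi$ on $\cO$, define the Wiener amalgam norm
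\[\tn\phi_\delta=\|\phi^\delta\|_{L^2(\R^d)},\qquad\phi^\delta(z)=\sup\{|\phi(z')|:z'\in\cO,\ |z-z'|\le\delta\},\]
with $\sup\emptyset=0$. It increases with $\delta$, dominates $\|\phi\|$, and satisfies
\[\delta^{d/2}\|\phi\|_\infty\lesssim\tn\phi_\delta\lesssim\|\phi\|_\infty,\qquad\tn{\phi\psi}_\delta\le\|\phi\|_\infty\tn\psi_\delta .\]
Covering a ball by balls of half the radius gives $\tn\phi_{2\delta}\lesssim\tn\phi_\delta$. Moreover
\begin{equation}\label{sob}
\tn\phi_\delta\lesssim\|\phi\|+\delta^s\|\phi\|_{H^s},\qquad s>d/2 .
\end{equation}
On $\R^d$ and for $\delta=1$, this follows by summing the Sobolev embedding over unit cubes. The general case follows by scaling and extension.

The next lemma is a variant of the sampling inequalities of \cite{NWW}. Let $\rho=N^{-1/(2d)}$, and for $z\in\cO$ let $\mathrm{osc}\,\phi(z)=\sup\{|\phi(z')-\phi(z)|:z'\in\cO,\ |z'-z|\le\rho\}$.

\begin{lem}\label{lem:design}
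With probability at least $1-Ce^{-c\sqrt N}$, for all $\rho\le\delta\le1$,
\begin{align}
|\phi|_N&\lesssim\sqrt N\tn\phi_\delta,&\|\phi\|&\lesssim N^{-1/2}|\phi|_N+\|\mathrm{osc}\,\phi\|,&&\phi\in C(\bar\cO),\label{S1}\\
\tn\phi_\delta&\lesssim\|\phi\|+\delta^2\tn{\Delta\phi}_\delta,&\|\phi\|&\lesssim N^{-1/2}|\phi|_N+\rho^2\tn{\Delta\phi}_\delta,&&\phi\in\cW.\label{S2}
\end{align}
\end{lem}

\begin{proof}
Note that $N\rho^d=\sqrt N$. Apply Chernoff's bound to the balls of radii $\rho/2$ and $3\rho$ centred on a $\rho/2$-net of $\cO$. With the stated probability, every ball of radius $\rho$ then contains at most $CN\rho^d$ design points, and at least $cN\rho^d$ if its centre lies in $\cO$.

For the first bound in \eqref{S1}, estimate $\phi(X_i)^2$ by the average of $(\phi^\rho)^2$ over $B(X_i,\rho)$ and sum over $i$. For the second, average the inequality $\phi(z)^2\le2\phi(X_i)^2+2\,\mathrm{osc}\,\phi(z)^2$ over the $X_i\in B(z,\rho)$ and integrate in $z$.

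Let $\phi\in\cW$ and $z\in\cO$, and extend $\phi$ by zero. The functions $(\pm\phi)_++(\Delta\phi)^\delta(z)|\cdot-z|^2/(2d)$ have the local sub-mean value property, so they are subharmonic on $B(z,\delta)$. Hence $|\phi(z)|$ is at most the average of $|\phi|$ over $B(z,\delta)$ plus $\delta^2(\Delta\phi)^\delta(z)$. Taking local suprema and $L^2$-norms gives the first bound in \eqref{S2}.

If $B(z,2\rho)\subset\cO$, write $\phi$ on this ball as the Newtonian potential of $\Delta\phi$ plus a harmonic function. This gives
\[\mathrm{osc}\,\phi(z)\lesssim\rho^{1-d/2}\|\nabla\phi\|_{L^2(B(z,2\rho))}+\rho^2(\Delta\phi)^{2\rho}(z).\]
On the remaining boundary layer, the $L^2$-norm of $\phi$ is $\lesssim\rho\|\nabla\phi\|$ by Hardy's inequality. The averaging argument above now yields $\|\phi\|\lesssim N^{-1/2}|\phi|_N+\rho\|\nabla\phi\|+\rho^2\tn{\Delta\phi}_\delta$. The middle term is absorbed using $\|\nabla\phi\|^2\le\|\phi\|\|\Delta\phi\|$.
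\end{proof}

\subsection{Monte Carlo bounds}
The following facts are standard; compare \cite{APSS,MT}.

\begin{lem}\label{lem:mc}
Let $\nu,Q$ be equivalent probability measures on $\R^D$, let $\wt=d\nu/dQ$, and let $x_0,x_1,\dots$ be independent with law $Q$.
\begin{enumerate}
\item For $f:\R^D\to\R^D$ with mean $\nu(f)$,
\[\mathbf P\Big(\Big\|\frac{\sum_{j=1}^n\wt(x_j)f(x_j)}{\sum_{j=1}^n\wt(x_j)}-\nu(f)\Big\|>\eps\Big)\le\frac4n\int\wt^2\Big(1+\frac{\|f-\nu(f)\|^2}{\eps^2}\Big)dQ .\]
\item Suppose $\nu(\wt>M)\le p$ for some $M\ge1$. The total variation distance between $\nu$ and the law of the independence sampler after $k$ steps is non-increasing in $k$, and at most $(1-(1-p)/M)^k+(k+2)p$.
\end{enumerate}
\end{lem}

\begin{proof}
In i), the event requires $n^{-1}\sum_j\wt(x_j)<1/2$ or $\|n^{-1}\sum_j\wt(x_j)(f(x_j)-\nu(f))\|>\eps/2$. Apply Chebyshev's inequality to both.

In ii), monotonicity holds because $\nu$ is invariant. Run a second chain from $\nu$ with the same proposals and the same uniform variables $U_j$. Since $Q(\wt>M)\le p$, both starting points and the first $k$ proposals have weight at most $M$, except with probability $(k+2)p$. In that case the chains merge as soon as $U_j\le\wt(x_j)/M$. These events are independent and have probability at least $(1-p)/M$.
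\end{proof}

\section{Proofs for the Schr\"odinger model}

By enlarging $C$ in the probability bound, we may assume that $N$ is large. We may also assume that $\eta$ is below any fixed constant; this determines $D_0$. We work on the event of Lemma \ref{lem:design}, intersected with finitely many further events of probability at least $1-Ce^{-\tau}$. Put
\[h=K^{-1/d},\qquad\omega=\sqrt Nh^2,\qquad t_N=\omega^2r^2=KN^{2\kappa},\qquad\beta=\sqrt Kr=\sigma\sqrt{t_N},\qquad\mu=1+h^{-2}\beta^m .\]
Then $\omega\sigma=h^{-d/2}=\sqrt K$, $\sigma^2\ge1/N$ and $h\gtrsim h_*$. Also $\rho/h_*\to0$, and $h\simeq h_*$ if $K<D$. From \eqref{standing}, \eqref{scales} and Condition \ref{cond:alg} we obtain
\begin{equation}\label{rel}
K\lesssim\tau,\qquad\sqrt\tau\lesssim\omega h^\alpha,\qquad\sigma\sqrt\tau\lesssim h_*^{\alpha-d/2}\le N^{-2\kappa},\qquad\beta\le\beta\mu\lesssim N^{-\kappa}\le\eta,
\end{equation}
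and $\sqrt\tau\simeq\omega h^\alpha$ if $K<D$. Here we used $N^{-1/4}\le h_*\le N^{-1/(4\alpha+8)}$.

We write $\tn\cdot=\tn\cdot_h$ and
\[\hn v=\|v\|+h^\alpha\|v\|_\alpha,\qquad\|v\|_\star=\|P_Kv\|_\infty+\|P_K^\perp v\|_\infty .\]
The following consequences of \eqref{sob}, \eqref{rel} and $\lambda_K\simeq h^{-2}$ will be used without comment:
\begin{gather*}
\|v\|_\star\lesssim\sqrt K\tn v,\qquad\tn v\lesssim\hn v,\qquad\sqrt\tau\|v\|_\alpha\lesssim\omega\hn v\qquad(v\in\mathcal H^\alpha),\\
\hn v+h\tn{\nabla v}\lesssim\|v\|\quad(v\in E_K),\qquad\hn{P_K^\perp v}\lesssim h^\alpha\|P_K^\perp v\|_\alpha .
\end{gather*}
By duality, $\sum_{k\le K}e_k^2\lesssim K$ and $\|P_K\phi\|\lesssim\sqrt K\|\phi\|_{L^1}$. Finally, $\|P_K^\perp\phi\|\lesssim h^2\|\Delta\phi\|$ for $\phi\in H^2$ with zero trace.

\subsection{Analytical properties of the forward map}
For $F\in C(\bar\cO)$ write $u_F=\G(F)$. Let $V_F\psi\in\cW$ solve $(\frac12\Delta-\Phi(F))V_F\psi=\psi$. The maximum principle gives $0<u_F\le\|g\|_\infty$ and $|V_F\psi|\le2(-\Delta)^{-1}|\psi|$. With \eqref{S2}, it follows that $V_F$ is bounded for each of $\|\cdot\|$, $\|\cdot\|_\infty$ and $\tn\cdot$, uniformly in all $F$. The identity
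\begin{equation}\label{res}
\G(F')-\G(F)=V_F\big[(\Phi(F')-\Phi(F))u_{F'}\big]
\end{equation}
then shows that $\G$ is globally Lipschitz for these norms. The map $\G$ is smooth on $C(\bar\cO)$, with $J_Fv=V_F[u_F\Phi'(F)v]$.

In the next two lemmas $F$ ranges over a bounded subset of $C(\bar\cO)$, and constants depend on the bound. On such a set $u_F\ge c$ and $\|u_F\|_{C^1}\le C$, by the Feynman--Kac formula (see the proof of \cite[Lemma 4.7]{NW}) and the $W^{2,q}$-estimates in \cite[Chapter 9]{GT}.

\begin{lem}\label{lem:fwd}
\begin{enumerate}
\item For $j\le3$, $\tn{\Delta D^j\G(F)[v_1,\dots,v_j]}\lesssim\|v_1\|_\infty\cdots\|v_{j-1}\|_\infty\tn{v_j}$.
\item For $e\in C(\bar\cO)$, $\tn{V_F[u_Fe]}\lesssim h^2\tn e+\|P_Ke\|$.
\item For every $\phi\in\cW$ there is $v_F[\phi]\in E_K$ with
\[\|v_F[\phi]\|\lesssim\tn{\Delta\phi},\qquad|\phi-J_Fv_F[\phi]|_N\lesssim\omega\tn{\Delta\phi}.\]
\end{enumerate}
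\end{lem}

\begin{proof}
i) Differentiating \eqref{pde} gives
\[D^j\G(F)[v_1,\dots,v_j]=V_F\sum_{\emptyset\ne I\subset\{1,\dots,j\}}\Phi^{(|I|)}(F)\Big(\prod_{i\in I}v_i\Big)D^{j-|I|}\G(F)[(v_i)_{i\notin I}].\]
Both $V_F$ and $\Delta V_F=2I+2\Phi(F)V_F$ are bounded for $\|\cdot\|_\infty$ and $\tn\cdot$, so the claim follows by induction.

ii) Let $\phi=V_F[u_Fe]$ and $\psi=u_FV_F\phi$. Then $\psi$ has zero trace and $\|\psi\|_{H^2}\lesssim\|\phi\|$, since $u_F$, $\nabla u_F$ and $\Delta u_F$ are bounded. As $V_F$ is self-adjoint,
\[\|\phi\|^2=\langle e,\psi\rangle\le\|P_Ke\|\|\psi\|+\|e\|\|P_K^\perp\psi\|\lesssim\big(\|P_Ke\|+h^2\|e\|\big)\|\phi\| .\]
Now apply the first bound in \eqref{S2}.

iii) Write $\phi=V_F[u_Ff]$ with $f=(\frac12\Delta\phi-\Phi(F)\phi)/u_F$, so that $\tn f\lesssim\tn{\Delta\phi}$. The operator $A_F=P_K\Phi'(F)$ on $E_K$ satisfies $A_F\ge cI$. Put $v=A_F^{-1}P_Kf$ and $e=f-\Phi'(F)v$. Then $P_Ke=0$, $\tn e\lesssim\tn f$ and $\phi-J_Fv=V_F[u_Fe]$. Apply ii) and \eqref{S1}.
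\end{proof}

In the next lemma the perturbation $w$ may be arbitrarily large.

\begin{lem}[Global stability]\label{lem:stab}
For all $w,v\in\R^D$,
\begin{gather}
\min\{h^{d/2},\tn w\}\lesssim h^{-2}\|\G(F+w)-\G(F)\|+\tn{P_K^\perp w},\label{stab}\\
\omega\hn v\lesssim\|v\|_{\Gamma_F},\qquad\sqrt N\tn{J_Fv}\lesssim|J_Fv|_N+\omega\tn v\lesssim\|v\|_{\Gamma_F}.\label{coer}
\end{gather}
\end{lem}

\begin{proof}
Put $\phi=\G(F+w)-\G(F)$, $v=P_Kw$ and $y=w-v$. For a small constant $c_*$, consider those cubes $I$ of a grid of mesh $c_*h$ that lie in $\cO$. Let $a_I=\inf_I|w|$ and $\Sigma^2=\sum_I|I|a_I^2$. For $z\in I$,
\[|w(z)|\le a_I+\sqrt d\,c_*h(\nabla v)^h(z)+2y^h(z).\]
A point in none of these cubes is within $\sqrt d\,c_*h$ of $\partial\cO$, where $v$ vanishes, so it satisfies the same bound without $a_I$. Thus $\|w\|\le\Sigma+Cc_*\|v\|+2\tn y$. Fix $c_*$ with $Cc_*\le1/2$. Since $\tn v\lesssim\|v\|\le\|w\|$, we obtain
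\begin{equation}\label{cubes}
\tn w\lesssim\Sigma+\tn y .
\end{equation}

Choose $\chi_I\in C_c^\infty(I)$ with $0\le\chi_I\lesssim1$, $\int\chi_I=|I|$ and $|\Delta\chi_I|\lesssim h^{-2}$. If $a_I>0$, then on $I$ the function $\Phi(F+w)-\Phi(F)$ has constant sign and modulus at least $c\min(1,a_I)$. Since $u_{F+w}>0$, testing the equation for $\phi$ against $\chi_I$ gives
\[\min(1,a_I)\int u_{F+w}\chi_I\lesssim\Big|\int\phi\,\big(\tfrac12\Delta-\Phi(F)\big)\chi_I\Big|\lesssim h^{-2}\int_I|\phi| .\]
As $u_{F+w}=u_F+\phi$ and $u_F\ge c$, this implies $\min(1,a_I)|I|\lesssim h^{-2}\int_I|\phi|$. By the Cauchy--Schwarz inequality,
\[\min\{(c_*h)^d,\Sigma^2\}\le\sum_I|I|\min(1,a_I^2)\lesssim h^{-4}\|\phi\|^2 .\]
Together with \eqref{cubes}, this proves \eqref{stab}.

Now take $w=tv$ for arbitrary $v\in\R^D$, and let $t\to0$. By \eqref{S2} and Lemma \ref{lem:fwd} i),
\[\tn v\lesssim\omega^{-1}|J_Fv|_N+(\rho/h)^2\tn v+h^\alpha\|P_K^\perp v\|_\alpha .\]
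The middle term can be absorbed. The last term vanishes if $K=D$, and is $\lesssim\omega^{-1}\sqrt\tau\|v\|_\alpha$ otherwise. This gives the first bound in \eqref{coer}. The others follow from \eqref{S2}.
\end{proof}

\subsection{A chaining bound for the noise}
Let $\xi^\parallel$ be the orthogonal projection of $\xi\in\R^N$ onto $\{(v(X_i))_{i\le N}:v\in E_K\}$, and let $\xi^\perp=\xi-\xi^\parallel$. Prior draws do not lie in a fixed ball of $\mathcal H^\alpha$. We therefore take suprema only over smooth functions, and integrate over the high-frequency part $y\in P_K^\perp\R^D$. Define
\begin{align*}
\mathcal A_y&=\big\{f+ty/\|y\|_\infty:\ f\in\mathcal H^\alpha,\ \|f\|_\infty+h^\alpha\|f\|_\alpha\le1,\ |t|\le1\big\},\\
\mathcal C_y&=\big\{v+ty/\tn y:\ v\in\mathcal H^\alpha,\ \hn v\le1,\ |t|\le1\big\},
\end{align*}
omitting the second summands if $y=0$. If $w\in\R^D$ and $y=P_K^\perp w$, then
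\begin{equation}\label{member}
w\in C\|w\|_\star\mathcal A_y\quad\text{and}\quad w\in C\tn w\,\mathcal C_y .
\end{equation}
Fix a constant $B$ such that $\theta+v+tw\in B\mathcal A_y$ whenever $\|\theta\|_\alpha\le S$, $\hn v\le h^{d/2}$, $\|w\|_\star\le1$ and $|t|\le1$. Let
\[\zeta(y)=\omega^{-1}\sup_{F\in B\mathcal A_y,\ f\in\mathcal A_y,\ v\in\mathcal C_y}\Big(|\langle\xi^\perp,J_Fv\rangle_N|+|\langle\xi^\perp,D^2\G(F)[f,v]\rangle_N|\Big),\]
and for $w\in\R^D$ put $\zeta_+(w)=\max\{0,\zeta(P_K^\perp w)-N^\kappa\sqrt\tau\}$.

\begin{lem}\label{lem:noise}
With probability at least $1-Ce^{-\tau}$,
\[|\xi^\parallel|_N+\zeta(0)\lesssim\sqrt\tau,\qquad\int\big(e^{c\zeta_+^2}-1\big)d\Pi\le e^{-N^\kappa\tau}.\]
\end{lem}

\begin{proof}
Condition on the design. The variable $|\xi^\parallel|_N^2$ is chi-squared with at most $K\lesssim\tau$ degrees of freedom. For $\phi\in\cW$, the Gaussian variable $\langle\xi^\perp,\phi\rangle_N$ has standard deviation at most
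\[|P_K^\perp\phi|_N\lesssim\sqrt N\big(\|P_K^\perp\phi\|+h^2\tn{P_K^\perp\Delta\phi}\big)\lesssim\omega\tn{\Delta\phi}.\]
Fix $y$. By Lemma \ref{lem:fwd} i), the two processes in $\zeta(y)$, divided by $\omega$, have bounded variances. Their canonical distances are $\lesssim\|F-F'\|_\infty+\|f-f'\|_\infty+\tn{v-v'}$.

Each index set is contained in the sum of a segment and an $H^\alpha$-ball of radius $Ch^{-\alpha}$. By \eqref{entropy}, its metric entropy at scale $t<1$ is $\lesssim Kt^{-d/\alpha}+\log(2/t)$. Since $\alpha>d/2$, \eqref{dudley} gives $E\zeta(y)\lesssim\sqrt K$. By \eqref{conc}, $\zeta(y)\le C(\sqrt K+\sqrt t)$ with probability at least $1-e^{-t}$.

This bounds $\zeta(0)$. It also gives $P(\zeta_+(w)>t)\le\exp(-c'(t^2+N^{2\kappa}\tau))$ for every $w$ and $t>0$. Hence $E(e^{c\zeta_+(w)^2}-1)\lesssim\exp(-c'N^{2\kappa}\tau)$ for $c<c'$. Fubini's theorem and Markov's inequality finish the proof.
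\end{proof}

\subsection{Convergence of the Gauss--Newton iteration}
We choose a reference point. If \eqref{bias} holds and $K=D$, let $\theta^\circ=\theta_{0,D}$ and $\eta_0=h_*^{\alpha-d/2}$. Otherwise let $\theta^\circ=\theta_0$ and $\eta_0=h^{\alpha-d/2}$. In both cases, by \eqref{rel} and Proposition \ref{prop:init},
\begin{equation}\label{ref1}
\eta_0\lesssim\eta,\qquad\sqrt\tau\lesssim\eta_0/\sigma,\qquad\hn{P_K^\perp\theta^\circ}+\hn{\theta_{init}-\theta^\circ}\lesssim\eta_0h^{d/2}.
\end{equation}
The function $b^\circ=\G(\theta_0)-\G(\theta^\circ)$ is bounded and deterministic, with $N\|b^\circ\|^2\le\tau$. By Bernstein's inequality and a Gaussian tail bound, with probability at least $1-Ce^{-\tau}$,
\begin{equation}\label{ref2}
|b^\circ|_N^2+|\langle\xi,b^\circ\rangle_N|\lesssim\tau .
\end{equation}
Let $\br_\theta=Y-\G(\theta)-J_\theta(\theta^+-\theta)\in\R^N$ be the linearised residual. The definition of $\theta^+$ says that
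\begin{equation}\label{normal}
\langle\br_\theta,J_\theta v\rangle_N=\tau\langle\theta^+,v\rangle_\alpha,\qquad v\in\R^D .
\end{equation}
Put $\hat s=\hat\theta^+-\hat\theta$ and $\br=\br_{\hat\theta}$.

\begin{prop}\label{prop:gn}
\begin{enumerate}
\item $\hn{\hat\theta-\theta^\circ}\lesssim\eta_0h^{d/2}$, $\sqrt\tau\|\hat\theta\|_\alpha\lesssim\eta/\sigma$ and $\|\hat s\|_\Gamma\le1/N$.
\item Let $w\in\R^D$ with $\|w\|_\star\le1$, and let $y=P_K^\perp w$. For $t\in[0,1]$ and $v\in\mathcal C_y$,
\[|\langle\br,D^2\G(\hat\theta+tw)[w,v]\rangle_N|\lesssim\big(\eta/\sigma+\zeta_+(w)\big)\,\omega\|w\|_\star .\]
\item $|\ell_N(\theta_0)-\ell_N(\hat\theta)|+N\|\G(\hat\theta)-\G(\theta_0)\|^2\lesssim\eta^2/\sigma^2$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{1. The iterates stay near $\theta^\circ$.} Let $\theta\in\R^D$ with $\delta:=h^{-d/2}\hn{\theta-\theta^\circ}\le1$. By Taylor's formula and Lemma \ref{lem:fwd} i), the function $\phi=\G(\theta^\circ)-\G(\theta)-J_\theta(P_K\theta^\circ-\theta)$ satisfies
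\[\tn{\Delta\phi}\lesssim\|\theta-\theta^\circ\|_\infty\tn{\theta-\theta^\circ}+\tn{P_K^\perp\theta^\circ}\lesssim(\delta^2+\eta_0)h^{d/2}.\]
Put $\theta'=P_K\theta^\circ+v_\theta[\phi]$. Then $Y-\G(\theta)-J_\theta(\theta'-\theta)=\xi+b$ with $b=b^\circ+\phi-J_\theta v_\theta[\phi]$. Lemma \ref{lem:fwd} iii), \eqref{ref1} and \eqref{ref2} give
\[|b|_N+\sqrt\tau\|\theta'\|_\alpha+\omega\hn{\theta'-\theta^\circ}\lesssim(\delta^2+\eta_0)/\sigma .\]
By \eqref{normal}, $\langle\Gamma_\theta(\theta^+-\theta'),v\rangle=\langle\xi+b,J_\theta v\rangle_N-\tau\langle\theta',v\rangle_\alpha$. By Lemma \ref{lem:noise} and \eqref{coer},
\[|\langle\xi,J_\theta v\rangle_N|\le|\xi^\parallel|_N|J_\theta v|_N+\zeta(0)\,\omega\hn v\lesssim\sqrt\tau\|v\|_{\Gamma_\theta}.\]
Hence $\|\theta^+-\theta'\|_{\Gamma_\theta}\lesssim(\delta^2+\eta_0)/\sigma$, and so $h^{-d/2}\hn{\theta^+-\theta^\circ}\le C(\delta^2+\eta_0)$. As $\eta_0$ is small, induction gives $\delta\lesssim\eta_0$ for all iterates. Since $\br_\theta=\xi+b-J_\theta(\theta^+-\theta')$, all iterates also satisfy
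\begin{equation}\label{resid}
|\br_\theta-\xi|_N+\sqrt\tau\|\theta^+\|_\alpha\lesssim\eta_0/\sigma .
\end{equation}

\textbf{2. A bound for the residual.} Let $\theta$ be an iterate, $\phi\in\cW$ and $v=v_\theta[\phi]$. By \eqref{normal},
\[\langle\br_\theta-\xi^\perp,\phi\rangle_N=\langle\br_\theta-\xi^\perp,\phi-J_\theta v\rangle_N+\tau\langle\theta^+,v\rangle_\alpha-\langle\xi^\perp,J_\theta v\rangle_N .\]
Lemmas \ref{lem:fwd} iii) and \ref{lem:noise} and \eqref{resid} therefore give
\begin{equation}\label{adj}
|\langle\br_\theta-\xi^\perp,\phi\rangle_N|\lesssim(\eta_0/\sigma)\,\omega\tn{\Delta\phi}.
\end{equation}
Part ii) follows from \eqref{adj}, Lemma \ref{lem:fwd} i), \eqref{member} and $N^\kappa\sqrt\tau\lesssim\eta/\sigma$.

\textbf{3. Contraction.} Let $s=\theta^+-\theta$ and $s^+=\theta^{++}-\theta^+$. Put $\phi=\G(\theta^+)-\G(\theta)-J_\theta s$ and $\bar v=v_{\theta^+}[\phi]$. Then $\tn{\Delta\phi}\lesssim\|s\|_\infty\tn s\lesssim\eta_0\hn s$. Since $Y-\G(\theta^+)=\br_\theta-\phi$, \eqref{normal} yields
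\[\langle\Gamma_{\theta^+}(s^++\bar v),v\rangle=\langle\br_\theta,(J_{\theta^+}-J_\theta)v\rangle_N-\langle\phi-J_{\theta^+}\bar v,J_{\theta^+}v\rangle_N+\tau\langle\bar v,v\rangle_\alpha .\]
In the first term, write $(J_{\theta^+}-J_\theta)v=\int_0^1D^2\G(\theta+ts)[s,v]\,dt$ and note that $s\in Ch^{-d/2}\hn s\mathcal A_0$. By \eqref{adj} and the bound on $\zeta(0)$, this term is $\lesssim\eta_0\omega^2\hn s\hn v$.

By \eqref{coer} and Lemma \ref{lem:fwd} iii), all three terms are thus $\lesssim\eta_0\omega\hn s\|v\|_{\Gamma_{\theta^+}}$. It follows that $\hn{s^+}\le C\eta_0\hn s\le\hn s/2$. Therefore $\|\hat s\|_\Gamma\lesssim\sqrt N\hn{\hat s}\lesssim N^{-3/2}$, which completes i).

\textbf{4. Proof of iii).} Let $\phi=\G(\hat\theta)-\G(\theta^\circ)$. At the design points, $b^\circ-\phi=\br-\xi+J\hat s$, so $|\phi|_N\lesssim\eta_0/\sigma$. Also $\omega\tn{\Delta\phi}\lesssim\eta_0/\sigma$, and \eqref{S2} gives $\sqrt N\|\phi\|\lesssim\eta_0/\sigma$. Finally,
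\[|\langle\xi,\phi\rangle_N|\le|\xi^\parallel|_N|\phi|_N+\zeta(0)\,\omega\hn{\hat\theta-\theta^\circ}\lesssim\eta_0^2/\sigma^2 .\]
Combine these bounds with \eqref{ref2}.
\end{proof}

From now on write $V=V_{\hat\theta}$, $\hat u=u_{\hat\theta}$ and $\phi_w=\G(\hat\theta+w)-\G(\hat\theta)$. Under the posterior, $w=\theta-\hat\theta$ has law $Z^{-1}e^{-W}d\Pi$, where $Z=\int e^{-W}d\Pi$ and
\begin{equation}\label{W1}
W(w)=\ell_N(\hat\theta)-\ell_N(\hat\theta+w)+\tau\langle\hat\theta,w\rangle_\alpha .
\end{equation}
Expanding the square and using \eqref{normal}, we find
\begin{equation}\label{W2}
W(w)=\tfrac12|\phi_w|_N^2-\mathcal I(w)-\langle J\hat s,\phi_w\rangle_N-\tau\langle\hat s,w\rangle_\alpha,\qquad\mathcal I(w)=\langle\br,\phi_w-Jw\rangle_N .
\end{equation}
Taylor's formula, Proposition \ref{prop:gn} ii) and \eqref{member} give
\begin{equation}\label{I}
|\mathcal I(w)|\lesssim\big(\eta/\sigma+\zeta_+(w)\big)\|w\|_\star\,\omega\tn w\qquad\text{if }\|w\|_\star\le1 .
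\end{equation}

\subsection{Local Gaussian approximation}
Define
\[e(x)=\Phi(\hat\theta+Tx)-\Phi(\hat\theta)-\Phi'(\hat\theta)x .\]
The map $T$ is designed to make $P_Ke$ negligible, so that Lemma \ref{lem:fwd} ii) gains a factor $h^2$. We write $\partial_v$ for the derivative in $x$ in direction $v\in\R^D$.

\begin{lem}\label{lem:T}
\begin{enumerate}
\item On $\R^D$ we have $\|Tx-x\|\lesssim\beta r$ and $\|DT-I\|_{op}\lesssim\beta$. Hence $T$ is a diffeomorphism with $T0=0$ and $|\log\det DT|\lesssim\beta K$.
\item If $\tn x\le r$, then $\|Tx\|_\star\lesssim\|x\|_\star\lesssim\beta$, $|\partial_v\log\det DT|\lesssim K\|v\|$, and
\begin{align*}
\|Tx-x\|+\tn e&\lesssim\|x\|_\star r,&\|P_Ke\|&\lesssim\beta^m\|x\|_\star r,\\
\|\partial_vT-v\|+\tn{\partial_ve}&\lesssim\|x\|_\star\tn v,&\|P_K\partial_ve\|&\lesssim\beta^m\|x\|_\star\tn v .
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
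Let $w_j=T_jx$ and $v_j=\partial_vw_j$. Then $v_{j+1}=v-A^{-1}P_K[R'(w_j)v_j]$, where $R'(w)=\Phi'(\hat\theta+w)-\Phi'(\hat\theta)$. Pointwise, $|R(w)|\lesssim w^2$ and $|R'(w)|\lesssim|w|$, and $R'$ is Lipschitz. Also $\|A^{-1}\|_{op}\lesssim1$. All inductions below run over the fixed range $j\le m+1$.

i) Let $\|x\|\le2r$. Using $\|P_K\phi\|\lesssim\sqrt K\|\phi\|_{L^1}$, induction gives $\|w_j-x\|\lesssim\sqrt Kr^2=\beta r$ and $\|v_j-v\|\lesssim\beta\|v\|$. The cut-off in \eqref{T} has gradient $O(1/r)$, so both bounds pass to $T$ on all of $\R^D$. Thus $T-I$ is a contraction, and its derivative has rank at most $K$.

ii) Put $a=\|x\|_\star\lesssim\sqrt Kr=\beta$. We have $\|w_{j+1}-x\|_\infty\lesssim\sqrt K\|w_j\|\|w_j\|_\infty\lesssim\beta\|w_j\|_\infty$, so $\|w_j\|_\star\lesssim a$. It follows that $\|w_j-x\|\lesssim ar$ and $\|v_j-v\|\lesssim a\|v\|$. Since
\[e=\Phi'(\hat\theta)(w_m-x)+R(w_m),\]
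this gives the two bounds on the left.

The same formula and \eqref{T} show that $P_Ke=A(w_m-w_{m+1})$. For $j\ge1$,
\begin{align*}
\|w_{j+1}-w_j\|&\lesssim a\|w_j-w_{j-1}\|,\\
\|v_{j+1}-v_j\|&\lesssim a\|v_j-v_{j-1}\|+\sqrt K\|w_j-w_{j-1}\|\|v\| .
\end{align*}
By induction, $\|w_{j+1}-w_j\|\lesssim a^{j+1}r$ and $\|v_{j+1}-v_j\|\lesssim a\beta^j\|v\|$. This gives the two bounds on the right.

Finally, $\det DT=\det S_m$, where $S_j$ is the restriction of $DT_j$ to $E_K$. These operators satisfy $S_{j+1}=I-A^{-1}P_KR'(w_j)S_j$. The operator $P_K\phi P_K$ has trace norm at most $\int|\phi|\sum_{k\le K}e_k^2\lesssim K\|\phi\|$. Differentiating the recursion shows that $\partial_vS_j$ has trace norm $\lesssim K\|v\|$. Now use $\partial_v\log\det S_m=\mathrm{tr}(S_m^{-1}\partial_vS_m)$.
\end{proof}

We localise to the compact convex set
\[\cB=\{x\in\R^D:\ \tn x\le r,\ |Jx|_N\le\sqrt{t_N}\},\]
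and let $\gamma_\cB=\gamma(\cdot|\cB)$. Put $a(x)=\|x\|_\star+h^{-2}\|Jx\|_\infty$. On $\cB$, \eqref{coer} gives $\sqrt N\tn{Jx}\lesssim\sqrt{t_N}$, and hence $a(x)\lesssim\beta$. Let $Z_0=\int e^{-|Jx|_N^2/2}d\Pi(x)$, so that $d\gamma=Z_0^{-1}e^{-|Jx|_N^2/2}d\Pi$.

\begin{lem}\label{lem:gauss}
We have
\begin{gather}
\int e^{c\omega^2\tn{P_K^\perp x}^2}d\Pi\le e^{CK\log N},\qquad Z_0\ge e^{-CK\log N},\label{G1}\\
\gamma(\cB^c)\le e^{-ct_N},\qquad\int e^{c(a^2/\sigma^2+\zeta_+^2)}d\gamma\le(2K)^C,\qquad\int\|x\|^4d\gamma\lesssim\sigma^4 .\label{G2}
\end{gather}
Under $\gamma$, the variance of $x(z)$ is $\lesssim\sigma^2$ for all $z\in\cO$.
\end{lem}

\begin{proof}
Let $G$ be one of the Gaussian functions $P_Kx$, $P_K^\perp x$, $h^{-2}Jx$ under $\gamma$, or $P_K^\perp x$ under $\Pi$. By \eqref{coer} and \eqref{rel}, every $v$ in its Cameron--Martin unit ball satisfies $\tn v\lesssim1/\omega$, and so $\|v\|_\infty\lesssim\sigma$. Such $v$ also have a H\"older norm of fixed positive order bounded by $C\sigma K^C$. This follows from the Sobolev embedding, and for $h^{-2}Jx$ from $\|Jf\|_{C^1}\lesssim\|f\|_\infty$.

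Thus $G$ has pointwise variance $\lesssim\sigma^2$, and \eqref{dudley} gives $E\tn G\lesssim E\|G\|_\infty\lesssim\sigma\sqrt{\log(2K)}$. By \eqref{conc},
\[Ee^{c\|G\|_\infty^2/\sigma^2}\le(2K)^C,\qquad Ee^{c\omega^2\tn G^2}\le e^{CK\log(2K)} .\]
With \eqref{S1} and $K\log N=o(t_N)$, this proves all claims except those on $Z_0$ and $\zeta_+$.

Under $\Pi$, the vector $y=P_K^\perp x$ satisfies $\omega^2\tn y^2\lesssim K\log N$ with probability at least $1/2$. For such $y$, Lemma \ref{lem:fwd} shows that $v=v_{\hat\theta}[Jy]$ satisfies $|J(y-v)|_N^2+\tau\|v\|_\alpha^2\lesssim K\log N$. The vector $P_Kx$ is independent of $y$. Bounding its density from below, we see that $\|P_Kx+v\|\le1/N$ with conditional probability at least $e^{-CK\log N}$. On this event $|Jx|_N^2\lesssim K\log N$, which bounds $Z_0$.

Since $d\gamma/d\Pi\le Z_0^{-1}$ and $K\lesssim\tau$, Lemma \ref{lem:noise} now gives $\int e^{c\zeta_+^2}d\gamma\le2$. Conclude by the Cauchy--Schwarz inequality.
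\end{proof}

Let $\nu$ be the posterior law of $x=T^{-1}(\theta-\hat\theta)$. A change of variables gives
\begin{equation}\label{nu}
\frac{d\nu}{d\gamma}=\frac{Z_0}Ze^{-\psi},\qquad\psi(x)=U(\hat\theta+Tx)-U(\hat\theta)-\tfrac12\|x\|_\Gamma^2-\log\det DT(x).
\end{equation}
The function $\psi$ need not be small, but it is nearly constant. Let $\bar\psi=\int\psi\,d\gamma_\cB$.

\begin{prop}\label{prop:local}
We have $|\bar\psi|\lesssim\eta t_N$, and for $|\lambda|\le c/\eta$,
\[\int e^{\lambda(\psi-\bar\psi)}d\gamma_\cB\le\exp\big(C\lambda^2\eta^2\log(2K)\big).\]
\end{prop}

\begin{proof}
Fix $x\in\cB$ and $v$ with $\|v\|_\Gamma\le1$. Write $a=a(x)$, $w=Tx$ and $v'=\partial_vT$. Then $\hn v+\hn{v'}\lesssim1/\omega$ and $\zeta_+(w)=\zeta_+(x)$.

\textbf{1. The linearisation error.} Let $\cN=\phi_w-Jx$ and $f=\Phi(\hat\theta+w)-\Phi(\hat\theta)$, so that $\|f\|_\infty\lesssim a$. By \eqref{res},
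\begin{equation}\label{N}
\cN=V[\hat ue]+V[f\phi_w].
\end{equation}
Lemmas \ref{lem:fwd} ii) and \ref{lem:T} give $\sqrt N\tn{V[\hat ue]}\lesssim\|x\|_\star\mu\sqrt{t_N}$. Insert $\phi_w=Jx+\cN$ in the second term and absorb $a\tn\cN$. This yields
\[\sqrt N\tn\cN\lesssim a\mu\sqrt{t_N},\qquad h^{-2}\|\phi_w\|_\infty\lesssim a+a\mu\beta\lesssim a .\]
Differentiating \eqref{N} gives
\[\partial_v\cN=V[\hat u\,\partial_ve]+V[\Phi'(\hat\theta+w)v'\phi_w]+V[f(Jv+\partial_v\cN)] .\]
In the norm $\sqrt N\tn\cdot$, the first term is $\lesssim a\mu$. The second is $\lesssim\sqrt N\tn{v'}\|\phi_w\|_\infty\lesssim a$. The third is $\lesssim a+a\sqrt N\tn{\partial_v\cN}$. Hence $\sqrt N\tn{\partial_v\cN}\lesssim a\mu$.

\textbf{2. Values and derivatives of $\psi$.} By \eqref{W2}, $\psi=\psi_1+\psi_2-\psi_3-\psi_4-\psi_5$, where
\begin{gather*}
\psi_1=\langle Jx,\cN\rangle_N+\tfrac12|\cN|_N^2,\qquad\psi_2=\tau\langle P_Kx,w-x\rangle_\alpha+\tfrac\tau2\|w-x\|_\alpha^2,\qquad\psi_3=\mathcal I(w),\\
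\psi_4=\langle J\hat s,\phi_w\rangle_N+\tau\langle\hat s,w\rangle_\alpha,\qquad\psi_5=\log\det DT .
\end{gather*}
We use Step 1 and \eqref{S1} for $\psi_1$, and Lemma \ref{lem:T} for $\psi_2$ and $\psi_5$. For $\psi_3$ and $\psi_4$ we use \eqref{I} and Proposition \ref{prop:gn}, noting that $\partial_v\psi_3=\int_0^1\langle\br,D^2\G(\hat\theta+tw)[w,v']\rangle_N\,dt$. The result is
\begin{align*}
|\psi_1|+|\psi_2|&\lesssim a\mu t_N,&|\partial_v\psi_1|+|\partial_v\psi_2|&\lesssim a\mu\sqrt{t_N}=\beta\mu\,a/\sigma,\\
|\psi_3|&\lesssim(\eta+\sigma\zeta_+)t_N,&|\partial_v\psi_3|&\lesssim\eta a/\sigma+\beta\zeta_+,\\
|\psi_4|&\lesssim\sqrt{t_N}/N+\tau|\langle\hat s,x\rangle_\alpha|,&|\partial_v\psi_4|&\lesssim1/N,\\
|\psi_5|&\lesssim\beta K,&|\partial_v\psi_5|&\lesssim K/\omega\le\beta .
\end{align*}
Under $\gamma$, the variable $\tau\langle\hat s,x\rangle_\alpha$ is centred with variance at most $N^{-2}$. The left column, \eqref{rel} and \eqref{G2} therefore give $|\bar\psi|\lesssim\eta t_N$. The right column gives
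\[\sup_{\|v\|_\Gamma\le1}|\partial_v\psi|^2\lesssim\eta^2\big(1+a^2/\sigma^2+\zeta_+^2\big).\]
Apply \eqref{BG} to $\lambda\psi$, and then use Jensen's inequality and \eqref{G2}.
\end{proof}

\subsection{Global tail bounds}
To bound the variance of the weights we need moments of the likelihood ratio of order greater than one.

\begin{lem}\label{lem:global}
There is a constant $\bar c>0$ such that the function
\[\Lambda(\theta)=\ell_N(\theta)-\ell_N(\theta_0)+\bar cN\|\G(\theta)-\G(\theta_0)\|^2\]
satisfies $\int e^{24\Lambda}d\Pi\le e^{N^\kappa\tau}$ with probability at least $1-Ce^{-\tau}$.
\end{lem}

\begin{proof}
Split $\R^D$ into $\Theta_1=\{\|\theta\|_\infty\le1\}$ and $\Theta_M=\{M/2<\|\theta\|_\infty\le M\}$, $M=2,4,8,\dots$. The unit ball of $\mathcal H^\alpha$ is bounded in a H\"older space, so \eqref{dudley} and \eqref{conc} give $\Pi(\Theta_M)\le e^{C\tau-c\tau M^2}$. Fix $M$, and let $L=\lceil C_*\tau M^{d/(\alpha+2)}\rceil$ with a large constant $C_*$.

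For $\theta\in\Theta_M$, put $\phi=\G(\theta)-\G(P_L\theta)=V_\theta[(\Phi(\theta)-\Phi(P_L\theta))\G(P_L\theta)]$. Then $\|\Delta\phi\|\lesssim M\|P_L^\perp\theta\|$. Both $P_L\theta$ and $P_L\phi$ lie in a ball of radius $CM$ in $E_L$. Let $\mathcal F$ consist of the functions $\G(v)+v'$, truncated to the range $[0,\|g\|_\infty]$, where $v,v'$ run through a minimal $1/N$-net of this ball. Then $\log|\mathcal F|\lesssim L\log(MN)$. There is a measurable, non-random choice of $f_\theta\in\mathcal F$ with
\[\|\G(\theta)-f_\theta\|\lesssim M\lambda_L^{-1}\|P_L^\perp\theta\|+1/N .\]

Put $b_1=f_\theta-\G(\theta_0)$ and $b_2=\G(\theta)-f_\theta$. Both are bounded by $\|g\|_\infty$, and $\Lambda\le\Lambda_1+\Lambda_2$ with
\[\Lambda_1=\langle\xi,b_1\rangle_N-\tfrac14|b_1|_N^2+2\bar cN\|b_1\|^2,\qquad\Lambda_2=\langle\xi,b_2\rangle_N+\tfrac12|b_2|_N^2+2\bar cN\|b_2\|^2 .\]
Integrating first over $\xi$ and then over the design gives, for small $\bar c$,
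\[Ee^{\Lambda_1/4}=\big(Ee^{-b_1(X_1)^2/32}\big)^Ne^{\bar cN\|b_1\|^2/2}\le1,\qquad Ee^{48\Lambda_2}\le e^{CN\|b_2\|^2}.\]
Next,
\[\int e^{CNM^2\lambda_L^{-2}\|P_L^\perp\theta\|^2}d\Pi=\prod_{L<k\le D}(1-2s_k)^{-1/2},\qquad s_k=\frac{CNM^2}{\tau\lambda_L^2\lambda_k^\alpha}\lesssim C_*^{-(2\alpha+4)/d}(L/k)^{2\alpha/d},\]
by the lower bound on $\tau$ in \eqref{standing}. As $\alpha>d/2$, the product is at most $e^L$ for large $C_*$.

Apply a union bound over $\mathcal F$ to $\Lambda_1$, and Markov's inequality to the integral of $e^{48\Lambda_2}$. Outside an event of probability $2e^{-L}$, we obtain $\sup_{\Theta_M}\Lambda_1\lesssim L\log(MN)$ and $\int_{\Theta_M}e^{48\Lambda_2}d\Pi\le e^{3L}$. By the Cauchy--Schwarz inequality,
\[\int_{\Theta_M}e^{24\Lambda}d\Pi\le\exp\big(C\tau M^{d/(\alpha+2)}\log(MN)-c\tau M^2\big).\]
Since $d/(\alpha+2)<2$, the sum over $M$ is at most $\exp(\tau(\log N)^C)$. The exceptional probabilities sum to $O(e^{-\tau})$.
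\end{proof}

\begin{prop}\label{prop:tail}
We have $\int_{T(\cB)^c}e^{-4W}d\Pi\le e^{-ct_N}$.
\end{prop}

\begin{proof}
Write $y=P_K^\perp w$ and $\cE(w)=N\|\phi_w\|^2+\omega^2\tn y^2$. If $\sigma^2\cE$ is below a small constant, then \eqref{stab} gives
\begin{equation}\label{near}
\omega\tn w\lesssim\sqrt\cE,\qquad\|w\|_\star\le C\sigma\sqrt\cE\le1 .
\end{equation}
In this case $\tn{\Delta\phi_w}\lesssim\tn w$. By \eqref{S2} and $\rho/h\to0$, it follows that
\begin{equation}\label{near2}
\sqrt N\tn{\phi_w}\lesssim\sqrt\cE,\qquad\cE\le C_1\big(|\phi_w|_N^2+\omega^2\tn y^2\big).
\end{equation}

\textbf{1. Small $\cE$.} Let $\cE(w)\le c_0t_N$ with $c_0$ small, and let $x=T^{-1}w$. Since $\sigma^2t_N=\beta^2\to0$, \eqref{near} applies. Lemma \ref{lem:T} i) gives $\tn x\le C(\sqrt{c_0}+\beta)r\le r$, so Lemma \ref{lem:T} ii) applies as well. By \eqref{N} and \eqref{near2},
\[|Jx|_N=\big|\phi_w-V[\hat ue]-V[f\phi_w]\big|_N\lesssim(\sqrt{c_0}+\beta\mu)\sqrt{t_N}.\]
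Hence $x\in\cB$. Thus $\cE>c_0t_N$ on $T(\cB)^c$.

\textbf{2. Intermediate $\cE$.} Let $\sigma^2\cE\le c_1$. By \eqref{I} and \eqref{near},
\[|\mathcal I(w)|\lesssim(\eta+\sigma\zeta_+)\cE\le(\eta+\sqrt{c_1})(\cE+\zeta_+^2).\]
Given $c_2\le1/(8C_1)$, choose $c_1$ and $\eta$ so small that $|\mathcal I|\le c_2(\cE+\zeta_+^2)$. Then \eqref{W2} and \eqref{near2} give
\[-W+c_2\cE\le1+2c_2C_1\omega^2\tn y^2+c_2\zeta_+^2+\tau\langle\hat s,w\rangle_\alpha .\]
Under $\Pi$ the last term is centred Gaussian with variance at most $N^{-2}$. For small $c_2$, H\"older's inequality, \eqref{G1} and Lemma \ref{lem:noise} therefore yield
\[\int_{\{c_0t_N<\cE\le c_1/\sigma^2\}}e^{-4W}d\Pi\le\exp(CK\log N-4c_0c_2t_N).\]

\textbf{3. Large $\cE$.} Let $c_3\le\bar c/2$ be small. By \eqref{W1} and Proposition \ref{prop:gn} iii), for all $w$,
\[-W+c_3\cE\le\Lambda(\hat\theta+w)+c_3\omega^2\tn y^2-\tau\langle\hat\theta,w\rangle_\alpha+C\eta^2/\sigma^2 .\]
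The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[\int e^{12\Lambda(\hat\theta+w)}d\Pi(w)\le e^{\tau\|\hat\theta\|_\alpha^2/2}\Big(\int e^{24\Lambda}d\Pi\Big)^{1/2}.\]
Each of $\tau\|\hat\theta\|_\alpha^2$, $N^\kappa\tau$ and $K\log N$ is $\lesssim\eta^2/\sigma^2$. By H\"older's inequality, Lemma \ref{lem:global} and \eqref{G1},
\[\int_{\{\cE>c_1/\sigma^2\}}e^{-4W}d\Pi\le\exp\big((C\eta^2-4c_1c_3)/\sigma^2\big).\]
Since $\eta$ is small and $\sigma^{-2}\ge t_N$, the proof is complete.
\end{proof}

\subsection{Proofs of the main results}
We normalise the weights so that $\wt=d\nu/dQ$.

\begin{proof}[Proof of Theorem \ref{thm:chi}]
By Lemma \ref{lem:T}, $T$ is a diffeomorphism, so it suffices to compare $\nu$ with $Q$. Integrating \eqref{nu} over $\cB$ and using Jensen's inequality gives $Z\ge Z_0\gamma(\cB)e^{-\bar\psi}$. By Lemma \ref{lem:gauss} and Proposition \ref{prop:local}, we conclude that $Z\ge e^{-C\eta t_N}$ and
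\begin{equation}\label{wB}
\max\{\wt,d\nu/d\gamma\}\le(1+2/N)e^{\bar\psi-\psi}\qquad\text{on }\cB .
\end{equation}

Outside $\cB$ we use $Q\ge\Pi/N$. We have $d\nu/d\Pi=Z^{-1}e^{-W\circ T}j$, where $j(x)=\pi(Tx)\det DT(x)/\pi(x)$. Lemma \ref{lem:T} i) gives $\sqrt\tau\|Tx-x\|_\alpha\lesssim\beta\sqrt{t_N}\lesssim\sqrt K$. Hence $\log j\le\frac\tau{16}\|P_Kx\|_\alpha^2+CK$, and so $\int j^6d\Pi\le e^{CK}$. The moments of $\|x\|$ under $\Pi$ are bounded, because $\alpha>d/2$. By the Cauchy--Schwarz inequality, a change of variables and Proposition \ref{prop:tail},
\begin{equation}\label{wBc}
\int_{\cB^c}\wt^2(1+\|x\|^2)dQ\le\frac N{Z^2}\Big(\int_{T(\cB)^c}e^{-4W}d\Pi\Big)^{1/2}\Big(\int j^3(1+\|x\|^2)^2d\Pi\Big)^{1/2}\le e^{-ct_N}
\end{equation}
for small $\eta$. In particular $\nu(\cB^c)\le e^{-ct_N/2}$.

By \eqref{wB} and Proposition \ref{prop:local},
\[\int_\cB\wt^2dQ=\int_\cB\wt\,d\nu\le(1+2/N)^2\exp\big(C\eta^2\log(2K)\big).\]
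Since $\eta^2\log(2K)$ is bounded, this and \eqref{wBc} prove \eqref{chi}.

Under the additional hypothesis, $\eta$ is bounded by a negative power of $N$. Markov's inequality, \eqref{wB} and Proposition \ref{prop:local} with $\lambda=-c/\eta$ give
\[\nu\big(x\in\cB:\ \bar\psi-\psi(x)>\sqrt\eta\big)\le C(2K)^Ce^{-c/\sqrt\eta}.\]
On the rest of $\cB$ we have $\wt\le1+3\sqrt\eta$. This proves \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We have $\|Tx\|\le2\|x\|$. By \eqref{wB}, \eqref{wBc}, Proposition \ref{prop:local} and \eqref{G2},
\begin{equation}\label{var}
\int\wt^2\|Tx\|^2dQ\lesssim\Big(\int e^{4(\bar\psi-\psi)}d\gamma_\cB\Big)^{1/2}\Big(\int\|x\|^4d\gamma\Big)^{1/2}+e^{-ct_N}\lesssim\sigma^2 .
\end{equation}
In particular $\|\nu(T)\|\lesssim\sigma$. The posterior mean equals $\hat\theta+\nu(T)$, so the first claim follows from \eqref{chi} and Lemma \ref{lem:mc} i) with $f=T$. If $D\ge h_*^{-d}$, then $h\simeq h_*$. Each of $\|\nu(T)\|$, $\|\hat\theta-\theta^\circ\|$ and $\|\theta^\circ-\theta_0\|$ is then $\lesssim h_*^\alpha$.
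\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Under Condition \ref{cond:D}, Theorem \ref{thm:mean} with $n=\lceil C(1+\sigma^2\eps^{-2})\rceil$ gives error at most $\eps/3$ with probability at least $3/4$. Repeat Step 3 independently $\lceil C\log(1/p)\rceil$ times. By Hoeffding's inequality, more than half of the results have error at most $\eps/3$, with probability at least $1-p$. Return a result that lies within $2\eps/3$ of more than half of them. On this event such a result exists, and its error is at most $\eps$. If $D<D_0$ and \eqref{bias} is not assumed, use Proposition \ref{prop:small} in place of Theorem \ref{thm:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
For $k\le N$, combine \eqref{ratio} with Lemma \ref{lem:mc} ii) and decrease $c$. For $k>N$, use monotonicity in $k$.

By \cite[Theorem 6.15]{Vil} and the Cauchy--Schwarz inequality, $W_2^4$ is at most a constant times the total variation distance times the sum of the two fourth moments about $\hat\theta$. The state of the chain is one of $x_0,\dots,x_k$, so the moment of $\vartheta_k$ is $\lesssim k$. The posterior moment is $\lesssim(\int\wt^2dQ\int\|x\|^8dQ)^{1/2}\lesssim1$.
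\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Here $D\ge2K$ and $\eta\lesssim N^{-\kappa}$, so \eqref{chi} gives $\|\nu-\gamma\|_{TV}\lesssim N^{-c}$.

i) The space $\mathcal S=\{v\in E_{2K}:P_K[\Phi'(\hat\theta)v]=0\}$ has dimension at least $K$. On it $\|v\|_\Gamma\lesssim\omega\|v\|$, by Lemma \ref{lem:fwd} ii) and \eqref{S1}. For $x\sim\gamma$, let $x'$ be its $\Gamma$-orthogonal projection onto $\mathcal S$. It is independent of $x-x'$, and $\|x'\|_\Gamma^2$ is chi-squared with $\dim\mathcal S$ degrees of freedom. By Anderson's inequality, for small $c$,
\begin{equation}\label{anti}
\sup_{v\in\R^D}\gamma(\|x-v\|\le c\sigma)\le\gamma(\|x'\|\le c\sigma)\le\gamma(\|x'\|_\Gamma^2\le K/2)\to0 .
\end{equation}
The same limit holds under $\nu$. Since $T^{-1}$ is $2$-Lipschitz, the trace is $\gtrsim\sigma^2$. The upper bound follows from \eqref{var}, $\int\|x\|^2dQ\lesssim\sigma^2$ and the Cauchy--Schwarz inequality.

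ii) For this $\tau$ one computes
\[\sqrt N\sigma^2\simeq N^{-1/2}h_*^{-4-d}=h_*^{(\alpha-2)(\alpha-d/2)/\alpha}.\]
If $\alpha>2$, this is a negative power of $N$. We may then take $m=0$, so that $T=I$, and the claim follows.

If $\alpha<2$, it is a positive power of $N$. Take $m\ge1/(2\kappa)$, and consider
\[\Psi(\theta)=\langle\Phi(\theta)-\Phi(\hat\theta),e_1\rangle .\]
Integration by parts and \eqref{coer} give
\[|\langle\Phi'(\hat\theta)v,e_1\rangle|=\big|\big\langle Jv,(\tfrac12\Delta-\Phi(\hat\theta))(e_1/\hat u)\big\rangle\big|\lesssim N^{-1/2}\|v\|_\Gamma .\]
Thus $\langle\Phi'(\hat\theta)x,e_1\rangle$ has variance $\lesssim1/N$ under $\gamma$. On $\cB$ it differs from $\Psi(\hat\theta+Tx)$ by at most $\|P_Ke\|\lesssim N^{-1/2}$. Hence the set $\{|\Psi|\le N^{-1/2}\log N\}$ has posterior probability tending to $1$.

On the other hand, $\Psi(\hat\theta+x)=\langle\Phi'(\hat\theta)x,e_1\rangle+\langle R(x),e_1\rangle$, and $R(x)\gtrsim x^2$ for $x\in\cB$ because $\Phi''>0$. By Lemma \ref{lem:gauss}, the integral of $x^2$ over $\{e_1<1/\log N\}$ has $\gamma$-mean $o(\sigma^2)$. With \eqref{anti}, we obtain $\langle R(x),e_1\rangle\gtrsim\sigma^2/\log N$ with $\gamma$-probability tending to $1$. Since $\sigma^2/\log N\gg N^{-1/2}\log N$, the same set has probability tending to $0$ under $N(\hat\theta,\Gamma^{-1})$.
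\end{proof}

\appendix

\section{Review of Gaussian inequalities}

Let $(G_t)$ be a separable centred Gaussian process with variances at most $v^2$, and let $G^*=\sup_t|G_t|$. Write $\mathsf N(s)$ for the covering numbers of its index set in the canonical distance. Dudley's bound and the Gaussian concentration inequality \cite[Chapter 2]{GN} give, with universal constants,
\begin{gather}
EG^*\lesssim v+\int_0^v\sqrt{\log\mathsf N(s)}\,ds,\label{dudley}\\
P\big(G^*>EG^*+v\sqrt{2t}\big)\le e^{-t},\qquad Ee^{c(G^*)^2/v^2}\le2e^{(EG^*)^2/v^2}.\label{conc}
\end{gather}
In particular, \eqref{conc} applies to any seminorm of a Gaussian vector, with $v$ an upper bound for that seminorm on the Cameron--Martin unit ball. For $\alpha>d/2$, the covering numbers of a ball of radius $M$ in $H^\alpha(\cO)$ in the supremum norm satisfy \cite{ET}
\begin{equation}\label{entropy}
\log\mathsf N(s)\lesssim(M/s)^{d/\alpha}.
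\end{equation}

Let $\gamma_\cB$ be the measure $N(0,\Gamma^{-1})$ conditioned on a convex body $\cB$. By the Bakry--\'Emery criterion \cite{BGL}, it satisfies $\mathrm{Ent}(f^2)\le2\int|\nabla f|^2d\gamma_\cB$, where $|\nabla f|=\sup_{\|v\|_\Gamma\le1}|\partial_vf|$. Bobkov and G\"otze \cite[Theorem 2.1]{BG} showed that this inequality implies, for Lipschitz $f$,
\begin{equation}\label{BG}
\int\exp\Big(f-\int f\,d\gamma_\cB\Big)d\gamma_\cB\le\int e^{|\nabla f|^2}d\gamma_\cB .
\end{equation}

\section{Auxiliary results}

\subsection{Models of bounded dimension}

\begin{prop}\label{prop:small}
Let $D\le D_0$. With $P^N_{\theta_0}$-probability at least $1-e^{-cN}$, importance sampling with $\lceil CN^{3D_0+1}(1+\eps^{-2})\rceil$ draws computes the posterior mean within $\eps$, with $\mathbf P$-probability at least $3/4$.
\end{prop}

\begin{proof}
Work on the event $|\xi|_N^2\le2N$, and let constants depend on $D_0$. Let $U_*$ be the minimum of $U$, attained at $\theta_*$. Then $\tau\|\theta_*\|_\alpha^2/2\le U_*\le U(0)\lesssim N$. Since $\G$ is bounded and Lipschitz for $\|\cdot\|_\infty$, the function $U$ is $CN$-Lipschitz on the unit ball around $\theta_*$. Hence $\int e^{U_*-U}\gtrsim N^{-D}$, and
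\[\pi(\theta|Z^{(N)})\lesssim N^De^{(U_*-U(\theta))/N}\lesssim N^De^{-\tau\|\theta\|_\alpha^2/(2N)} .\]
Take as proposal the law of $\sqrt N\theta$ for $\theta\sim\Pi$. Its second moment is $\lesssim N$, and the weights are $\lesssim N^{3D/2}$. Apply Lemma \ref{lem:mc} i).
\end{proof}

\subsection{Initialisation}
Embed $\bar\cO$ in the interior of a cube, viewed as a torus $\mathbb T$. Let $\mathcal T$ be the space of trigonometric polynomials with frequencies at most $1/h_*$, so that $\dim\mathcal T\lesssim h_*^{-d}\le\tau$. Define
\[\tilde u=\arg\min_{u\in\mathcal T}\big\{|Y-u|_N^2+\tau\|u\|_{H^{\alpha+2}(\mathbb T)}^2\big\},\qquad\theta_{init}=P_K\Big[\Phi^{-1}\Big(\frac{\Delta\tilde u}{2\tilde u}\Big)\Big].\]
This requires the solution of one linear system and $K$ integrals.

\begin{prop}\label{prop:init}
Assume \eqref{standing}. With probability at least $1-Ce^{-\tau}$, the estimator $\theta_{init}$ is well defined and $\|\theta_{init}-P_K\theta_0\|\lesssim h_*^\alpha$.
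\end{prop}

\begin{proof}
Since $\alpha>d/2$, we have $\|\Phi(\theta_0)\|_{H^\alpha}\lesssim1$, and multiplication by $\Phi(\theta_0)$ is bounded on $H^s$ for $0\le s\le\alpha$ \cite{RS}. Iterating the elliptic regularity estimate \cite{LM} gives $\|u_0\|_{H^{\alpha+2}}\lesssim1$ for $u_0=\G(\theta_0)$. Extend $u_0$ to $\mathbb T$, and let $u_1\in\mathcal T$ be its Fourier truncation. By \eqref{sob} and \eqref{S1} with $\delta=h_*$, we have $|u_0-u_1|_N\lesssim\sqrt Nh_*^{\alpha+2}=\sqrt\tau$.

With the stated probability, the projection of $\xi$ onto the evaluation vectors of $\mathcal T$ has norm $\lesssim\sqrt\tau$. The normal equations, tested against $v=\tilde u-u_1$, read
\[|v|_N^2+\tau\|v\|_{H^{\alpha+2}}^2=\langle\xi+u_0-u_1,v\rangle_N-\tau\langle u_1,v\rangle_{H^{\alpha+2}} .\]
Hence $\phi=(\tilde u-u_0)|_\cO$ satisfies $|\phi|_N\lesssim\sqrt\tau$ and $\|\phi\|_{H^{\alpha+2}}\lesssim1$.

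Apply \eqref{sob} on $\R^d$ to the gradient of an extension of $\phi$. This gives $\|\mathrm{osc}\,\phi\|\lesssim\rho\|\phi\|_{H^1}+\rho^{\alpha+2}$. By \eqref{S1} and interpolation,
\[\|\phi\|\lesssim h_*^{\alpha+2}+\rho\|\phi\|^{(\alpha+1)/(\alpha+2)},\]
and so $\|\phi\|\lesssim h_*^{\alpha+2}$. Interpolating again gives $\|\phi\|_{H^2}\lesssim h_*^\alpha$ and, since $\alpha>d/2$, $\|\phi\|_{C^2}\to0$.

As $u_0\ge c$, the function $\Delta\tilde u/(2\tilde u)$ converges uniformly to $\Delta u_0/(2u_0)=\Phi(\theta_0)$, with $L^2$-error $\lesssim h_*^\alpha$. For large $N$ both functions take values in a fixed compact subinterval of $(f_{\min},\infty)$, on which $\Phi^{-1}$ is Lipschitz. This proves the claim.
\end{proof}

\end{document}
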